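\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dep}{depth}

\title[Anomalous nodal count of maximal depth]{Anomalous nodal count of
asymptotically maximal depth on quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

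\begin{abstract}
Band, Berkolaiko and Weyand found quantum graphs whose non-constant
eigenfunctions never have nodal surplus $0$ or $\beta$, the first Betti
number. We show that almost the whole range from $0$ to $\beta$ can be
missing. For every large $\beta$ we construct a graph, with simple spectrum
and no eigenfunction vanishing at a vertex, on which \emph{every}
non-constant eigenfunction has nodal surplus $\beta/2+O(\beta^{12/13})$.

To leading order this is the strongest possible anomaly, and all
intermediate strengths occur as well. The edge lengths are integer
combinations of two numbers. Rational relations between the lengths are
shown to be necessary.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of the eigenfunctions of a quantum graph reflect its topology. The
$n$-th eigenfunction of a tree generically has $n-1$ zeros, as on an
interval. On a graph with first Betti number $\beta$ it has $n-1+\sigma_n$
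zeros, where the nodal surplus $\sigma_n$ lies between $0$ and $\beta$
\cite{GSW,Ber,BW}. It is natural to ask how many of these values a single
graph has to use.

Band, Berkolaiko and Weyand \cite{BBW} discovered that two of them can be
absent. On a bi-dendral graph, made of two copies of a tree joined at the
leaves, they proved that
\begin{equation}\label{eq:BBW}
1\le\sigma_n\le\beta-1\qquad\text{for } n>1,
\end{equation}
and they called such a nodal count anomalous. Alon and Band \cite{AB}
revisited this bound for mandarin graphs, where the tree is a star. For
rationally independent edge lengths, Alon, Band and Berkolaiko showed that
the surplus has a limiting distribution with mean $\beta/2$ \cite{ABB1}, and
that this distribution is asymptotically Gaussian for several families of
graphs \cite{ABB2}; see \cite{BG} for a recent survey. These statistical
results describe a typical eigenfunction, whereas an anomaly is a
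restriction on all of them. We are not aware of a generic graph in the
literature whose surplus omits any value other than $0$ and $\beta$.

In the current work we determine, to leading order, how far
\eqref{eq:BBW} can be strengthened. We construct generic graphs for which
\begin{equation*}
\tfrac12\beta-C\beta^{12/13}\le\sigma_n\le\tfrac12\beta+C\beta^{12/13}
\qquad\text{for all } n>1 .
\end{equation*}
Thus the number of omitted values grows from two to $(1-o(1))\beta$. By a
symmetry due to Band \cite{Band}, the constant $\frac12$ cannot be improved
on either side. A new family of graphs is needed for this, since
\eqref{eq:BBW} is sharp for every generic bi-dendral graph.

The idea is as follows. Each graph is a ring of comparatively short edges,
loaded with many pendant edges and crossed by long chords. The chords carry
nearly all of $\beta$, and the surplus is essentially the number of chords
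$e=uw$ with $f(u)f(w)\sin k\ell_e<0$. Following Barra and Gaspard
\cite{BaGa} and Band \cite{Band}, we regard the phases $k\ell_e$ as
functions on a torus, here of dimension two. On most of the torus the signs
of $\sin k\ell_e$ behave like coin tosses. They are biased only near points
of small finite order. There the ring acts as a stiff and heavy string,
driven by at most two chords, and this forces $f$ to be positive on about
half of the ring. In both cases about half of the chords are counted.

Section~\ref{sec:prelim} fixes the setting and section~\ref{sec:main} states
the results. Section~\ref{sec:ring} studies the driven ring.
Section~\ref{sec:graphs} constructs the graphs, proves that they are generic
and computes their nodal count. Appendix~\ref{sec:app} treats the classes of
graphs on which a deep anomaly is impossible.

\section{Laplacians on quantum graphs}\label{sec:prelim}

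Let $\Gamma$ be a compact connected metric graph with vertex set $V$, edge
set $E$, edge lengths $\ell_e$ and first Betti number $\beta=|E|-|V|+1\ge1$.
Multiple edges are allowed. An edge ending at a vertex of degree one is a
\emph{tail}, and all other edges are \emph{inner}. We consider the operator
$-d^2/dx^2$ with Neumann conditions at all vertices: functions are
continuous and their outgoing derivatives sum to zero \cite{BK}. Its
eigenvalues are $\lambda_n=k_n^2$, where $0=k_1<k_2\le\cdots$, and its
eigenfunctions are taken to be real.

\begin{definition}[\cite{BBW}]
An eigenpair is \emph{generic} if the eigenvalue is simple and the
eigenfunction vanishes at no vertex. The graph is \emph{generic} if this
holds for every eigenpair. If the $n$-th eigenpair is generic and its
eigenfunction has $\phi_n$ zeros, its \emph{nodal surplus} is
$\sigma_n=\phi_n-(n-1)$.
\end{definition}

Band \cite[sect.~4]{Band} proved that if a positive generic eigenvalue has
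surplus $\sigma$, then infinitely many generic eigenvalues have surplus
$\beta-\sigma$. One number therefore measures the anomaly at both ends of
the range.

\begin{definition}
The \emph{depth} of a generic graph is $\dep(\Gamma)=\min_{n>1}\sigma_n$.
\end{definition}

Indeed, Band's result gives
\begin{equation}\label{eq:half}
\max_{n>1}\sigma_n=\beta-\dep(\Gamma),\qquad\text{and hence}\qquad
\dep(\Gamma)\le\beta/2 .
\end{equation}

As in \cite{BBW}, we will also allow anti-Neumann conditions. We record them
by signs $\chi_e=\pm1$, where $\chi_e=-1$ means that the function and its
derivative along $e$ both change sign at an interior point of $e$. This
point is not regarded as a vertex, and the jump is not counted as a zero.
The eigenvalues and the moduli of the eigenfunctions depend only on the
products of the signs around cycles. The resulting $2^\beta$ operators are
the magnetic Laplacians with fluxes in $\{0,\pi\}^\beta$, the \emph{symmetry
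points} of the torus of fluxes. For a generic eigenpair, the symmetry point
is a non-degenerate critical point of $\lambda_n$ as a function of the
fluxes, with Morse index $\sigma_n$; see \cite{BW} and
\cite[thm~2.3]{BBW}. Unless signs are mentioned, all $\chi_e$ equal $1$.

We will estimate the surplus by combining the edgewise count of zeros from
\cite{GSW} with Dirichlet decoupling.

\begin{lemma}\label{lem:count}
Let $\Gamma$ have $m$ vertices of degree greater than one, and arbitrary
signs $\chi_e$. Suppose that the $n$-th eigenpair $(k^2,f)$ is generic and
$k>0$. Let $N$ be the number of inner edges $e=uw$ with
$\chi_ef(u)f(w)\sin k\ell_e\le0$. Then $N-m\le\sigma_n\le N$.
\end{lemma}

\begin{proof}
Dirichlet conditions at the $m$ vertices split $\Gamma$ into intervals. Let
$D_e$ be the number of eigenvalues of the interval $e$ strictly below $k^2$,
and let $D=\sum D_e$. The new form domain has codimension $m$ in the old
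one, so $D\le n-1\le D+m$.

On a tail, $f$ is a multiple of $\cos ks$, where $s$ is the distance to the
leaf, and it has exactly $D_e$ zeros. On an inner edge with
$\sin k\ell_e\ne0$ it has $D_e=\lfloor k\ell_e/\pi\rfloor$ or $D_e+1$ zeros.
Their number is even precisely when $\chi_ef(u)f(w)>0$, while $D_e$ is even
precisely when $\sin k\ell_e>0$. If $\sin k\ell_e=0$, there are $D_e+1$
zeros. Hence $\phi_n=D+N$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{An anomaly of maximal depth}

Theorem 3.1 of \cite{BBW} provides generic graphs of depth at least $1$. The
following theorem reaches the upper limit in \eqref{eq:half}, up to a term
of lower order. Throughout this section $C$ is an absolute constant.

\begin{theorem}\label{thm:main}
For every sufficiently large $\beta$ there is a generic graph $\Gamma_\beta$
with first Betti number $\beta$ such that
\begin{equation}\label{eq:main}
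\left|\sigma_n-\frac\beta2\right|\le C\beta^{12/13}
\end{equation}
for every $n>1$. Its edge lengths lie in $\Z+\tau\Z$ for an irrational
number $\tau$.
\end{theorem}

Since the graph is generic, no eigenfunction is discarded in this statement
except the constant one.

\subsection{Intermediate depths and other symmetry points}

The same construction covers the whole range allowed by \eqref{eq:half}.

\begin{theorem}\label{thm:range}
For every sufficiently large $\beta$ and every $r\in[0,\beta/2]$ there is a
generic graph $\Gamma$ with first Betti number $\beta$ and
$|\dep(\Gamma)-r|\le C\beta^{12/13}$.
\end{theorem}

The anomaly also survives almost every choice of anti-Neumann conditions.

\begin{theorem}\label{thm:signs}
The graph $\Gamma_\beta$ is generic at all $2^\beta$ symmetry points. At all
but a proportion $\exp(-\beta^{5/6})$ of them, \eqref{eq:main} holds for
every $n\ge1$.
\end{theorem}

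At each of these points, therefore, every band of the dispersion relation
has a saddle with asymptotically equal numbers of ascending and descending
directions.

\subsection{A deep anomaly needs related edge lengths}

\begin{proposition}\label{prop:limits}
Let $\Gamma$ be a generic graph with $\beta\ge2$.
\begin{enumerate}
\item Its edge lengths span a space of dimension at least two over
$\mathbb Q$.
\item If $\Gamma$ is bi-dendral, then $\dep(\Gamma)=1$.
\item If its edge lengths are rationally independent, then
$\dep(\Gamma)\le1$.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not claim that the exponent $12/13$ is optimal. In particular, we do
not know whether a generic graph with $\beta>2$ can have $\sigma_n=\beta/2$
for all $n>1$, as the mandarin with three edges does. Our graphs have a very
large number of tails, and the proof depends on them.
\end{remark}

\section{Sign changes on a ring with few sources}\label{sec:ring}

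In this section and the next, $\beta$ is sufficiently large and all implied
constants are absolute. We fix
\begin{equation}\label{eq:param}
H=\lfloor\beta^{1/13}\rfloor,\qquad\text{a prime } m\in[H^5,2H^5],\qquad
K=(m^2)!,\qquad R=K^{50}.
\end{equation}
The number $K$ is divisible by all positive integers up to $m^2$. It exceeds
any quantity of size $e^{O(m^2)}$, and in particular any fixed power of
$\beta$. On the other hand,
\begin{equation}\label{eq:logR}
\log R=O(H^{10}\log H)=o(\beta/H^2).
\end{equation}

On functions $f:\Z_m\to\R$ define
\begin{equation*}
(Lf)(z)=\sum_{j=1}^3c_j\bigl(2f(z)-f(z+j)-f(z-j)\bigr),\qquad
(c_1,c_2,c_3)=(1,5,1).
\end{equation*}
The same formula makes sense on $\Z$, where
\begin{equation*}
L\zeta^z=p(\zeta+\zeta^{-1})\,\zeta^z,\qquad p(w)=(2-w)(w+3)(w+4).
\end{equation*}
For $0\le\nu\le H^{-1}$ the equation $p(w)=\nu$ has a root near $-3$, a root
near $-4$, and a root $2\cos\theta$ with $\theta\asymp\sqrt\nu$. So the
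recurrence $(L-\nu)F=0$ on $\Z$ has the characteristic roots
$e^{\pm i\theta}$ and four distinct \emph{negative} roots $-e^{\kappa_i}$.
The numbers $0,\kappa_1,\dots,\kappa_4$ are separated by an absolute
constant. The real solutions are
\begin{equation}\label{eq:F}
F(z)=F_0(z)+(-1)^zF_1(z),\qquad F_0''+\theta^2F_0=0,\qquad
F_1(z)=\sum_{i=1}^4B_ie^{\kappa_iz}.
\end{equation}

\begin{definition}\label{def:sol}
A function $f:\Z_m\to\R$ with $\max|f|=1$ is a \emph{$\delta$-solution} if
there are a number $\nu$ and a set $S\subset\Z_m$ such that
$|(L-\nu)f|\le\delta$ outside $S$ and one of the following holds:
\begin{enumerate}
\item[(a)] $|S|=4$ and $H^{-9}\le\nu\le H^{-1}$;
\item[(b)] $|S|=2$, $0\le\nu\le H^{-1}$ and $|\sum_zf(z)|\le\delta$.
\end{enumerate}
\end{definition}

\subsection{Exact solutions}

\begin{lemma}\label{lem:exact}
There is an absolute constant $C_0$ such that every $0$-solution $f$
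satisfies
\begin{equation}\label{eq:bal}
\#\{z:f(z)\ge0\}\le\bigl(\tfrac12+C_0H^{-1/2}\bigr)m .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=(L-\nu)f$. The complement of $S$ consists of at most four arcs. On
each arc, extended by three points at both ends, the periodic function $f$
agrees with a solution $F$ of the form \eqref{eq:F}.

We claim that $F\not\equiv0$. Otherwise, after a rotation, $f$ vanishes at
$-3,\dots,3$, and then
\begin{equation*}
\sum_{z=0}^{m-1}g(z)\zeta^z=\bigl(p(\zeta+\zeta^{-1})-\nu\bigr)
\sum_{z=0}^{m-1}f(z)\zeta^z .
\end{equation*}
This is a non-zero polynomial with at most four terms and with four distinct
negative roots, which contradicts Descartes' rule of signs.

\emph{Case} (a). On a given arc write $F_0(z)=A\cos(\theta z+\varphi)$ with
$A\ge0$. Consider those of the five quantities $A$ and $|B_i|e^{\kappa_iz}$
that are non-zero. The ratio of any two lies in $[1/m,m]$ only on an
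interval of length $O(\log m)$. Removing these intervals leaves $O(1)$
intervals $J$, on each of which one quantity exceeds $m$ times each of the
others.

If the dominant quantity is $|B_i|e^{\kappa_iz}$, the sign of $f$ alternates
on $J$. If it is $A$, then $f(z)\ge0$ implies
$\cos(\theta z+\varphi)\ge-4/m$. Counting period by period, this happens for
at most $|J|/2+O(\theta m+1/\theta)$ integers $z\in J$. Since
$\theta=O(H^{-1/2})$ and $1/\theta=O(H^{9/2})=O(mH^{-1/2})$, we obtain
\eqref{eq:bal}.

\emph{Case} (b). Let $S=\{a,b\}$. We have $\sum g=-\nu\sum f=0$, so
$g(a)=-g(b)$.

Suppose first that $\nu$ is a positive eigenvalue of $L$. As $p(w)=\nu$ has
only one root in $[-2,2]$, the eigenspace is spanned by $e^{\pm2\pi ijz/m}$
for a single $j\ne0$. The function $g$ is orthogonal to it. Since $m$ is
prime, $e^{2\pi ija/m}\ne e^{2\pi ijb/m}$, and hence $g=0$. Therefore
$f(z)=A\cos(2\pi jz/m+\varphi)$. As $jz$ runs through all residues, $f\ge0$
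at no more than $m/2+1$ points.

Otherwise, consider the reflection $z\mapsto a+b-z$. It commutes with $L$
and changes the sign of $g$. The even part of $f$ thus lies in the kernel of
$L-\nu$ and has zero sum, so it vanishes. Hence $f$ takes equally many
positive and negative values, and it remains to count its zeros. On an arc
they are zeros of one of the functions $F_0\pm F_1$ of a real variable. If
$F_0\equiv0$, each of these has at most three zeros. If not, the operator
$\prod_i(d/dz-\kappa_i)$ maps both to a non-zero solution of
$y''+\theta^2y=0$, which has $O(1+\theta m)$ zeros on the arc. By Rolle's
theorem each factor lowers the number of zeros by at most one. So $f$ has
$O(mH^{-1/2})$ zeros, and \eqref{eq:bal} follows.
\end{proof}

\subsection{Approximate solutions}

By compactness, lemma~\ref{lem:exact} remains true for small $\delta$. To
find how small, we use Liouville's inequality \cite[sect.~3.5]{Wal}. Let
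$\|P\|$ denote the sum of the absolute values of the coefficients of a
polynomial. If $P$ and $G\ne0$ are integer polynomials with $G(\nu)=0$ and
$P(\nu)\ne0$, then
\begin{equation}\label{eq:liouville}
|P(\nu)|\ge\|P\|^{-\deg G}\,\|G\|^{-\deg P}.
\end{equation}

\begin{lemma}\label{lem:robust}
Every $K^{-1}$-solution $f$ satisfies \eqref{eq:bal}. Consequently,
$\sum_z\sgn f(z)=O(mH^{-1/2})$.
\end{lemma}

\begin{proof}
Suppose that a $K^{-1}$-solution $f$ violates \eqref{eq:bal}. Fix its set
$S$, its case (a) or (b), and a point $z_0$ with $|f(z_0)|=1$. Consider the
polytope of all $g:\Z_m\to[-1,1]$ such that $g(z_0)=f(z_0)$ and $g\ge0$
wherever $f\ge0$. For $\nu$ in the interval of the given case, let
$\delta(\nu)$ be the least $t$ for which some $g$ in the polytope satisfies
$|(L-\nu)g|\le t$ outside $S$ and, in case (b), $|\sum g|\le t$. The
function $\delta$ is continuous, it is positive by lemma~\ref{lem:exact},
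and its minimum is at most $K^{-1}$.

The value $\delta(\nu)$ is the optimum of a linear program in the $m+1$
variables $(g,t)$, and it is attained at a vertex of the feasible region.
The constraints have coefficients in $\Z+\nu\Z$. Their norms add up to at
most $30$ in each constraint, except for at most two constraints where they
add up to $m+1$. By Cramer's rule there are finitely many pairs of integer
polynomials $P_i$ and $Q_i\ne0$, of degree $O(m)$ and norm $e^{O(m)}$, such
that for every $\nu$ we have $Q_i(\nu)\ne0$ and
$\delta(\nu)=P_i(\nu)/Q_i(\nu)$ for some $i$.

Let $\nu^*$ be the smallest minimizer of $\delta$. It is either an endpoint
of the interval or a root of a non-zero polynomial among
\begin{equation*}
Q_i,\qquad P_iQ_j-P_jQ_i,\qquad P_i'Q_i-P_iQ_i' .
\end{equation*}
Indeed, otherwise $\delta$ coincides near $\nu^*$ with a single function
$P_i/Q_i$. Its derivative vanishes at $\nu^*$ and therefore identically,
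contrary to the choice of $\nu^*$. The endpoints are $0$, $H^{-9}$ or
$H^{-1}$. So in all cases $\nu^*$ is a root of a non-zero integer polynomial
of degree $O(m)$ and norm $e^{O(m)}$. Now \eqref{eq:liouville} and
$|Q_i(\nu^*)|\le\|Q_i\|$ give $\delta(\nu^*)\ge e^{-O(m^2)}>K^{-1}$, a
contradiction.

The last statement follows by applying \eqref{eq:bal} to $f$ and to $-f$.
\end{proof}

\section{Edge lengths and nodal count for rings with chords}
\label{sec:graphs}

We assign to each edge a vector $\bv_e\in\Z^2$ and put
\begin{equation}\label{eq:lengths}
\ell_e=\bv_e\cdot(1,\tau),\qquad0<\tau<\tfrac12 .
\end{equation}
All the vectors we use make these lengths positive. We have
$k\ell_e=\bv_e\cdot\bx$ with $\bx=k(1,\tau)$, and modulo $2\pi$ this depends
only on the position of $\bx$ in the torus $\R^2/2\pi\Z^2$.

\subsection{A criterion for genericity}

The genericity theorems of \cite{BL,Alon} vary all lengths independently, so
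they do not apply to \eqref{eq:lengths}; for simplicity of the spectrum of
trees with dependent lengths see \cite{Cham}. Like \cite{Alon}, we argue
algebraically.

We say that the vectors $\bv_e$ are in \emph{general position} if
\begin{equation}\label{eq:genpos}
\det\Bigl(\bv_{e_0},\sum_{e\in\gamma\cup\gamma'}n_e\bv_e\Bigr)\ne0
\end{equation}
for every edge $e_0$, all simple paths $\gamma,\gamma'$ not containing
$e_0$, and all $n_e\in\{0,\pm1\}$ that are not all zero. In particular, no
two of the vectors are then parallel.

\begin{lemma}\label{lem:generic}
Suppose that the graph has no loops, all its degrees are odd, and the
vectors $\bv_e$ are in general position. Then for all but countably many
$\tau$ the graph is generic at every symmetry point.
\end{lemma}

\begin{proof}
Fix the signs $\chi_e$. If $0$ is an eigenvalue, it is simple and $|f|$ is
constant. A multiple eigenvalue has an eigenfunction vanishing at any
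prescribed vertex. It therefore suffices to exclude eigenfunctions with
$k>0$ that vanish at a given vertex $u_0$.

Let $f_u$ be the value of $f$ at $u$ and let $ik\,d_{u,e}$ be its derivative
at $u$ into $e$. Eigenfunctions correspond to non-zero solutions of
\begin{equation}\label{eq:system}
f_w-d_{w,e}=\zeta_e(f_u+d_{u,e}),\qquad\sum_{e\ni u}d_{u,e}=0 .
\end{equation}
Here the first equation is imposed for both orderings of the ends $u,w$ of
each edge, $\zeta_e=\chi_eZ^{\bv_e}$ in multi-index notation, and
$Z=(e^{ik},e^{ik\tau})$. Let $Y\subset(\C^*)^2$ be the set of all $Z$ for
which \eqref{eq:system} has a non-zero solution with $f_{u_0}=0$. It is an
algebraic set, defined by the vanishing of minors. A given point has the
form $(e^{ik},e^{ik\tau})$ with $k>0$ for only countably many $\tau$, so it
is enough to show that $Y$ is finite.

Suppose that $Y$ contains an irreducible curve. Then \eqref{eq:system} has a
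non-zero solution with $f_{u_0}=0$ over the function field of this curve.
One of the coordinates $Z_1,Z_2$ is non-constant and has a zero on the
corresponding compact Riemann surface. Let $\ord$ be the order of vanishing
at that point. Put $\boldsymbol\eta=(\ord Z_1,\ord Z_2)\ne0$ and give the
edge $e$ the weight $\omega_e=|\ord\zeta_e|=|\bv_e\cdot\boldsymbol\eta|$. At
most one edge has weight zero. If it exists, we call it $e_0=ab$.

For $e=uw\ne e_0$, equations \eqref{eq:system} give
\begin{equation}\label{eq:d}
d_{u,e}=\frac{1+\zeta_e^2}{1-\zeta_e^2}\,f_u-\frac{2\zeta_e}{1-\zeta_e^2}\,f_w .
\end{equation}
The first coefficient takes the value $\pm1$ at our point, and the second
has order $\omega_e$. A sum of an odd number of terms $\pm1$ is not zero.
Hence at every vertex $u$ that is not an end of $e_0$,
\begin{equation}\label{eq:trop}
f_u=\sum_{e=uw}h_{u,e}f_w,\qquad\ord h_{u,e}=\omega_e>0 .
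\end{equation}

If all $f_u$ were zero, then \eqref{eq:d} and the second equation in
\eqref{eq:system} would make all $d_{u,e}$ zero. We may thus normalize the
solution so that $\min_u\ord f_u=0$. By \eqref{eq:trop} this minimum can be
attained only at an end of $e_0$. So $e_0$ exists and, say, $\ord f_a=0$.
Then also $\ord f_b=0$. Otherwise $d_{b,e}$ would have positive order for
all $e\ne e_0$, and hence for $e=e_0$, contradicting
\begin{equation*}
2f_a=\zeta_{e_0}^{-1}(f_b-d_{b,e_0})+\zeta_{e_0}(f_b+d_{b,e_0}).
\end{equation*}

Delete $e_0$ and let $\rho(u)$ be the weighted distance from $\{a,b\}$ to
$u$. The shortest path is unique. Indeed, two paths of equal weight give a
non-trivial combination $\sum n_e\bv_e$ which, like $\bv_{e_0}$, is
orthogonal to $\boldsymbol\eta$, and this contradicts \eqref{eq:genpos}.

We have $\ord f_u\ge\rho(u)$ for all $u$. If not, take a violating vertex
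with the least $\ord f_u$. By \eqref{eq:trop} there is an edge $e=uw$ with
$\ord f_u\ge\omega_e+\ord f_w$. Then $w$ is not violating, so
$\ord f_u\ge\omega_e+\rho(w)\ge\rho(u)$, a contradiction. Equality now
follows by induction on $\rho(u)$: in \eqref{eq:trop} the last edge of the
shortest path contributes a term of order exactly $\rho(u)$, and all other
terms have larger order. Thus $\ord f_{u_0}$ is finite, contradicting
$f_{u_0}=0$.
\end{proof}

\subsection{Construction of the graphs}

Fix $r\in[0,\beta/2]$; theorem~\ref{thm:main} corresponds to $r=\beta/2$.
Let $d$ be the largest integer for which $M=dm(m-1)$ is at most
$\min(2r,\beta-2m-1)$. Then $M=2r+O(m^2)$. Define the box
\begin{equation*}
B=\{R+1,\dots,2R\}\times\{-R+1,\dots,R\}.
\end{equation*}
The vertices of degree greater than one are the points of $\Z_m$. There are
four kinds of edges. Their vectors are random, and are independent except
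within the pairs in (3). Each $\boldsymbol\xi_e$ below is uniform in
$\{1,\dots,K^{40}\}^2$.
\begin{enumerate}
\item \emph{Links.} For each $z\in\Z_m$ and $j=1,2,3$ there is an edge from
$z$ to $z+j$ with $\bv_e=(K^{47}/c_j,0)+K\boldsymbol\xi_e$.
\item \emph{Tails.} Each $z\in\Z_m$ carries $K^6/H^4$ or $K^6/H^4+1$ tails,
whichever makes its total degree odd, with
$\bv_e=(K^{47},0)+K\boldsymbol\xi_e$.
\item \emph{Paired chords.} Every two distinct points of $\Z_m$ are joined
by $d$ pairs of edges $e,e'$. The vector $\bv_e$ is uniform in $B$, and
$\bv_{e'}$ is uniform among the vectors of $B$ congruent to $-\bv_e$ modulo
$K$. There are $M$ such chords, and each of their vectors is uniform in $B$.
\item \emph{Spare chords.} Another $\beta-2m-1-M$ edges are spread as evenly
as possible over the $m$ pairs $\{z,z+1\}$, with $\bv_e$ uniform in
$B\cap K\Z^2$.
\end{enumerate}
There are $\beta+m-1$ inner edges, so the first Betti number is $\beta$. For
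a chord we write $\bu_e=\bv_e/R\in[1,2]\times[-1,1]$. The \emph{bias} at a
point of the torus is
\begin{equation*}
\mu(\bx)=\frac1{|B|}\sum_{\bv\in B}\sgn\sin(\bv\cdot\bx).
\end{equation*}

\begin{lemma}\label{lem:random}
With positive probability all of the following hold.
\begin{enumerate}
\item[(A)] For all $\bx\in\R^2$ and all $\varepsilon:\Z_m\to\{\pm1\}$,
\begin{equation*}
\Bigl|\sum_{\text{paired chords }e=uw}\varepsilon_u\varepsilon_w
\bigl(\sgn\sin(\bv_e\cdot\bx)-\mu(\bx)\bigr)\Bigr|\le\frac\beta H .
\end{equation*}
\item[(B)] For any three distinct chords and any integers
$p_1,p_2,p_3\in[-H^2,H^2]$, not all zero,
\begin{equation*}
|p_1\det(\bu_2,\bu_3)+p_2\det(\bu_3,\bu_1)+p_3\det(\bu_1,\bu_2)|>K^{-1/2}.
\end{equation*}
\item[(C)] The vectors $\bv_e$ are in general position.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each property fails with probability $o(1)$.

(A) The conditions $\bv\cdot\bx\in\pi\Z$ with $\bv\in B$ define $O(R^3)$
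lines meeting $[0,2\pi]^2$. Therefore only $O(R^6)$ different functions
$\bv\mapsto\sgn\sin(\bv\cdot\bx)$ occur on $B$. For each of them and each
$\varepsilon$, the pairs of chords contribute at most $\beta/2$ independent
terms with mean zero, each confined to an interval of length $4$.
Hoeffding's inequality \cite{Hoef} bounds the total probability of failure
by $O(2^mR^6e^{-\beta/4H^2})$, which is $o(1)$ by \eqref{eq:logR}.

For the other two properties we condition on the residues of all vectors
modulo $K$. All coordinates are then independent, and each is uniform on an
arithmetic progression with at least $K^{40}$ terms.

(B) Suppose that $p_3\ne0$. Fix all coordinates except the first coordinate
$a$ of $\bu_1$ and the second coordinate $b$ of $\bu_2$. The expression
takes the form $p_3(a-a_0)(b-b_0)+\mathrm{const}$. If the inequality fails,
then either $|a-a_0|\le K^{-1/4}$, or $b$ lies in an interval of length
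$2K^{-1/4}$ determined by $a$. This has probability $O(K^{-1/4})$, and there
are $O(\beta^3H^6)$ inequalities.

(C) There are at most $mK^6\le K^7$ edges. A simple path contains at most
two tails and fewer than $m$ inner edges, so there are at most
$(mK^6)^2(2\beta)^m\le K^{13}$ such paths. The number of conditions
\eqref{eq:genpos} is thus at most $K^7K^{26}3^{2m+2}\le K^{34}$. Each
determinant is a non-zero quadratic polynomial in the coordinates. By the
Schwartz--Zippel lemma \cite{Sch} it vanishes with probability at most
$2K^{-40}$.
\end{proof}

We fix vectors satisfying (A)--(C), and an irrational $\tau$ as in
lemma~\ref{lem:generic}. The resulting graph $\Gamma$ is generic at every
symmetry point.

\subsection{Eigenfunctions at the biased points of the torus}

We first locate the points where the bias is not small.

\begin{lemma}\label{lem:bias}
If $|\mu(\bx)|>4/H$, then $\bx=\bt+\by/R$, where $\bt$ has odd order
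$q\le H$ in $\R^2/2\pi\Z^2$ and $\by=(y_1,y_2)$ satisfies
\begin{equation}\label{eq:y}
0<q|\by|\le H^{3/2},\qquad|y_1|\ge\frac{|\by|}{2H(1+q|\by|)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $m_h=|B|^{-1}\sum_{\bv\in B}e^{ih\bv\cdot\bx}$. By the
Erd\H{o}s--Tur\'an inequality \cite[ch.~1]{Mont}, the proportion of the
angles $\bv\cdot\bx$ in a half circle differs from $\frac12$ by at most
$1/H+3\sum_{h=1}^H|m_h|/h$. Hence $|m_h|\ge1/(3H(1+\log H))$ for some
$h\le H$. Summing geometric series gives $|m_h|\le1/(R|\sin(hx_i/2)|)$ for
$i=1,2$. So $h\bx$ lies within $O(H\log H)/R$ of $2\pi\Z^2$. This gives
$\bx=\bt+\by/R$, where the order $q$ of $\bt$ divides $h$ and
$q|\by|\le H^{3/2}$.

Let $\vartheta$, $a$ and $b$ be independent and uniform in
$\frac{2\pi}q\Z/2\pi\Z$, $[1,2]$ and $[-1,1]$ respectively. We claim that
\begin{equation}\label{eq:avg}
\mu(\bx)=\mathbb E\,\sgn\sin(\vartheta+ay_1+by_2)+O(H^3/R).
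\end{equation}
Tile the box by $q\times q$ squares. On the lattice points of each square,
$\bv\cdot\bt$ has the distribution of $\vartheta$. This proves
\eqref{eq:avg} if $\by=0$. If $\by\ne0$, all the functions
$\bv\mapsto\sgn\sin(\vartheta+\bv\cdot\by/R)$ are constant on a square
unless it meets a line $\bv\cdot\by/R\in\frac\pi q\Z$. There are
$O(1+q|\by|)$ such lines in the box, and each meets a proportion $O(q/R)$ of
the squares. The claim follows.

The expectation in \eqref{eq:avg} is therefore at least $3/H$ in absolute
value. It would vanish for even $q$, by the shift
$\vartheta\mapsto\vartheta+\pi$. It would also vanish for $y_1=0$, by the
symmetry $(\vartheta,b)\mapsto(-\vartheta,-b)$. So $q$ is odd and
$y_1\ne0$.

The last inequality in \eqref{eq:y} is clear if $|y_1|\ge|y_2|$, so let
$|y_2|>|y_1|$. Omitting $ay_1$ changes the sign of the sine only if $by_2$
is within $2|y_1|$ of $\frac\pi q\Z$. The range of $by_2$ is covered by at
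most $1+q|y_2|$ periods of this lattice, so this event has probability at
most $2(1+q|y_2|)|y_1|/|y_2|$. Hence $3/H\le4(1+q|y_2|)|y_1|/|y_2|$, which
implies the inequality because $|y_2|\ge|\by|/\sqrt2$.
\end{proof}

At such points the eigenfunctions are governed by the ring. Given $\by$, we
call a chord \emph{resonant} if $|\sin k\ell_e|\le|\by|/K$.

\begin{lemma}\label{lem:reduce}
Let $(k^2,f)$ be an eigenpair of $\Gamma$ with $\max_{\Z_m}|f|=1$. Suppose
that $k(1,\tau)=\bt+\by/R$, where $\bt$ has odd order $q\le H$ and
\eqref{eq:y} holds. Put $\nu=y_1^2/H^4$. Then
\begin{equation}\label{eq:ringeq}
|(L-\nu)f(z)|\le K^{-1}
\end{equation}
at every $z\in\Z_m$ that is not an end of a resonant chord. Moreover, the
restriction of $f$ to $\Z_m$ is a $K^{-1}$-solution.
\end{lemma}

\begin{proof}
By \eqref{eq:y} we have $\nu\le H^{-1}$ and $0<|\by|\le H^3|y_1|$. Write
$x_e=k\ell_e$.

\emph{The vertex conditions.} The vectors of links and tails lie in
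$K\Z^2$, so their products with $\bt$ lie in $2\pi\Z$. Hence, modulo $2\pi$,
\begin{equation}\label{eq:phase}
x_e\equiv\frac{y_1}{c_jK^3}\bigl(1+O(K^{-5})\bigr)
\end{equation}
for a link of step $j$, and the same holds for a tail with $c_j$ replaced by
$1$. The derivative of $f$ at $z$ into $e$, divided by $k$, equals
\begin{equation*}
\frac{f(w)-f(z)\cos x_e}{\sin x_e}\quad\text{for an inner edge } e=zw,
\qquad f(z)\tan x_e\quad\text{for a tail},
\end{equation*}
whenever these expressions are defined. Multiply these quantities by
$y_1/K^3$ and add them over the edges at $z$. The links contribute
$-Lf(z)+O(K^{-5})$. The tails contribute $\nu f(z)(1+O(K^{-5}))$. A chord
that is not resonant contributes at most $2K^{-2}$ in absolute value. The
total is zero, which proves \eqref{eq:ringeq}.

\emph{The number of resonant chords.} As $\bv_e\cdot\bt\in\frac{2\pi}q\Z$,
each resonant chord satisfies
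\begin{equation*}
q\,\bu_e\cdot\by=\pi p_e+O(q|\by|/K)
\end{equation*}
for an integer $p_e$. Since $|\bu_e|\le\sqrt5<\pi$, we have
$|p_e|\le q|\by|\le H^2$. If two resonant chords had $p_e=0$, both vectors
$\bu_e$ would have component $O(1/K)$ along $\by$. Their determinant would
be $O(1/K)$, contradicting (B) with $(p_1,p_2,p_3)=(0,0,1)$. If three chords
were resonant, their integers $p_e$ would thus not all vanish. Taking the
product of the identity
\begin{equation*}
\det(\bu_2,\bu_3)\bu_1+\det(\bu_3,\bu_1)\bu_2+\det(\bu_1,\bu_2)\bu_3=0
\end{equation*}
with $q\by$ would make the expression in (B) of size $O(H^2/K)$, again a
contradiction. So at most two chords are resonant, and at most one is
resonant if $q|\by|\le\frac12$.

\emph{The case $q|\by|>\frac12$.} Here \eqref{eq:y} gives
$|y_1|\ge1/(6H^2)$, so $\nu\ge H^{-9}$. We are in case (a) of
definition~\ref{def:sol}, with any four-point set $S$ containing the ends of
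the resonant chords.

\emph{The case $q|\by|\le\frac12$.} To be in case (b) it remains to bound
$\sum f(z)$. For a chord, $x_e=\bv_e\cdot\bt+\bu_e\cdot\by$. Since $q$ is
odd, the first term is at distance at least $\pi/q$ from $\pi+2\pi\Z$. The
second is smaller than $\pi/(2q)$ in absolute value. Therefore
\begin{equation}\label{eq:tan}
\tan(x_e/2)=\tan(\bv_e\cdot\bt/2)+O(H^2|\by|).
\end{equation}
Now add the vertex conditions over all of $\Z_m$. The two derivatives at the
ends of an inner edge $e=uw$, divided by $k$, add up to
$(f(u)+f(w))\tan(x_e/2)$. This remains true when $x_e\in2\pi\Z$. The main
term in \eqref{eq:tan} vanishes for a spare chord and cancels within each
pair of chords. By \eqref{eq:phase} a link contributes $O(|\by|)$. Including
the tails, we obtain
\begin{equation*}
\frac{K^3y_1}{H^4}\Bigl(\sum_{z\in\Z_m}f(z)+O(mK^{-5})\Bigr)
=O(\beta H^2|\by|).
\end{equation*}
Hence $\sum f(z)=O(\beta H^9K^{-3})$, which is less than $K^{-1}$ in
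absolute value.
\end{proof}

\subsection{Application to nodal count}

\begin{proof}[Proof of theorem~\ref{thm:main}]
We treat an arbitrary $r$. Let $(k^2,f)$ be the $n$-th eigenpair of
$\Gamma$, with $n>1$. Put $\bx=k(1,\tau)$ and $\varepsilon_z=\sgn f(z)$ for
$z\in\Z_m$. Every two points of $\Z_m$ are joined by $2d$ paired chords, so
(A) gives
\begin{equation}\label{eq:total}
\sum_{\text{paired chords }e=uw}\varepsilon_u\varepsilon_w\sgn\sin k\ell_e
=\mu(\bx)\,d\,\Bigl[\Bigl(\sum_z\varepsilon_z\Bigr)^2-m\Bigr]+O(\beta/H).
\end{equation}
Note that $dm^2=O(\beta)$. If $|\mu(\bx)|\le4/H$, the right-hand side is
$O(\beta/H)$. Otherwise lemmas~\ref{lem:bias}, \ref{lem:reduce} and
\ref{lem:robust} give $\sum\varepsilon_z=O(mH^{-1/2})$, and the right-hand
side is again $O(\beta/H)$.

No two vectors $\bv_e$ are parallel and $\tau$ is irrational, so
$\sin k\ell_e=0$ for at most one edge. By \eqref{eq:total}, the number of
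paired chords counted in lemma~\ref{lem:count} is therefore
\begin{equation}\label{eq:paired}
M/2+O(\beta/H)=r+O(\beta/H).
\end{equation}
There are $\beta-2r+O(m^2)$ other inner edges, and $m^2=O(\beta/H)$.
Lemma~\ref{lem:count} yields
\begin{equation}\label{eq:final}
r-O(\beta/H)\le\sigma_n\le\beta-r+O(\beta/H)\qquad\text{for all } n>1 .
\end{equation}
Since $\beta/H=O(\beta^{12/13})$, the graph $\Gamma_\beta$ obtained for
$r=\beta/2$ satisfies \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:range}]
By \eqref{eq:final} it suffices to show that $\sigma_2\le r+O(\beta/H)$.
Consider the test functions that equal $a+b\cos(2\pi z/m)$ on $\Z_m$, are
linear on inner edges and are constant on tails. Their energy is
$O(b^2m^{-1}K^{-47})$, and the tails alone give them a squared norm of at
least $\frac12b^2mK^{53}/H^4$. By the min-max principle,
$(Rk_2)^2=O(H^4/m^2)$.

We can thus apply lemma~\ref{lem:reduce} to the second eigenfunction $f$,
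with $\bt=0$ and $\by=Rk_2(1,\tau)$. Here $y_1=O(H^{-3})$ and
$\nu=O(m^{-2})$. Every chord has $y_1/2\le k_2\ell_e\le3y_1$. So
$\sin k_2\ell_e>0$, no chord is resonant, and \eqref{eq:ringeq} holds on all
of $\Z_m$.

The eigenvalues of $L$ are $\nu_j=p(2\cos(2\pi j/m))$ for $0\le j<m/2$. They
satisfy $m^2\nu_j\ge j^2$, and $m^2\nu_j\to120\pi^2j^2$ for fixed $j$ as
$m\to\infty$. Hence there is $j=O(1)$ such that $|\nu_i-\nu|\ge m^{-2}$ for
all $i\ne j$. It follows that
\begin{equation*}
f(z)=A\cos(2\pi jz/m+\varphi)+O(m^3/K),\qquad|A|\ge\tfrac12,
\end{equation*}
where we take $\varphi=0$ if $j=0$. So $f(z)f(z+1)<0$ for only $O(1)$ values
of $z$, and only $O(\beta/m)$ spare chords are counted in
lemma~\ref{lem:count}. Together with \eqref{eq:paired} and the $3m$ links,
this gives the required bound.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:signs}]
Genericity was arranged in lemma~\ref{lem:generic}. Choose the signs
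$\chi_e$ independently and uniformly, which gives a uniformly distributed
symmetry point. The argument for (A) in lemma~\ref{lem:random} shows that,
except with probability $O(2^mR^6e^{-\beta/2H^2})$,
\begin{equation*}
\Bigl|\sum_{\text{chords }e=uw}\chi_e\varepsilon_u\varepsilon_w
\sgn\sin(\bv_e\cdot\bx)\Bigr|\le\frac\beta H
\qquad\text{for all }\bx\text{ and }\varepsilon .
\end{equation*}
Except with probability $2^{-\beta}$ some flux is non-zero, and then all
eigenvalues are positive. By \eqref{eq:logR} the two exceptional
probabilities add up to less than $\exp(-\beta^{5/6})$. Outside these
events, lemma~\ref{lem:count} gives $\sigma_n=\beta/2+O(\beta/H)$ for all
$n\ge1$, as before.
\end{proof}

\appendix
\section{Graphs of depth at most one}\label{sec:app}

\begin{proof}[Proof of proposition~\ref{prop:limits}]
(1) Suppose that all lengths are integer multiples of $\ell$. Let $s$ be the
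arclength along a cycle, measured from a vertex. Then $\sin(2\pi s/\ell)$,
extended by zero, is an eigenfunction that vanishes at every vertex.

(2) The lower bound is \eqref{eq:BBW}. For the upper bound, take the second
eigenfunction of the tree with Neumann conditions at its leaves. Its even
extension is an eigenfunction of $\Gamma$ with some index $n>1$. Since
$\Gamma$ is generic, this eigenpair of the tree is generic too, so the
eigenfunction has one zero on the tree. Hence $\phi_n=2$ and
$\sigma_n\le1$.

(3) Choose an edge $e_0=ab$ on a cycle. Put $\xi_e=1$ for $e\ne e_0$ and
$\xi_{e_0}=1-|E|$, so that $\sum\xi_e=0$. Let $L_\xi$ be the discrete
Laplacian with conductances $1/\xi_e$. A non-constant function can lie in
its kernel only if the effective resistance between $a$ and $b$ in
$\Gamma\setminus e_0$, with unit resistors, equals $|E|-1$. This is
impossible, because the resistance is at most the number of edges in a
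shortest path and $\Gamma\setminus e_0$ is not a path. So the kernel
consists of the constants.

Let $\epsilon>0$ be small; implied constants may now depend on $\Gamma$. By
Kronecker's theorem there is $k_0>1$ such that for $k=k_0+s$ with
$|s|\le\epsilon^2$ we have, modulo $2\pi$,
\begin{equation*}
k\ell_e\equiv x_e=\epsilon\xi_e+s\ell_e+O(\epsilon^3).
\end{equation*}
The vertex values of the eigenfunctions with eigenvalue $k^2$ make up the
kernel of the quadratic form
\begin{equation*}
\sum_{e=uw}\frac{\epsilon}{\sin x_e}(g_u-g_w)^2
-\epsilon\sum_{e=uw}(g_u^2+g_w^2)\tan\frac{x_e}2 .
\end{equation*}
The first part annihilates constants and tends to $L_\xi$ as
$\epsilon\to0$. The second part is $O(\epsilon^2)$. By perturbation theory
the form has a simple eigenvalue
$-\epsilon s|V|^{-1}\sum\ell_e+O(\epsilon^4)$, continuous in $s$, whose
eigenvector is close to a constant. This eigenvalue changes sign on
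$[-\epsilon^2,\epsilon^2]$. Hence $\Gamma$ has an eigenfunction with $k>0$
that is positive at all vertices, while $\sin k\ell_e>0$ for all
$e\ne e_0$. By lemma~\ref{lem:count} its surplus is at most $1$.
\end{proof}

\end{document}
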